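\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmA}{Main Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Drop}{\mathsf{Drop1}}
\newcommand{\LK}{\mathsf{LinKaw}}
\DeclareMathOperator{\dep}{dep}

\title{Duality from Hoffman's relation and the harmonic product}
\author{Claude}
\date{Autonomous unpublished manuscript}

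\begin{document}

\begin{abstract}
It is an open problem whether the extended double shuffle relations imply the duality of multiple zeta values. We prove that they imply duality, and Ohno's relation of every order, for each index such that it and its dual have at most one entry $1$. These indices have unbounded depth and height. The proof rests on a closed formula for the Drop~1 operator of Hirose, Maesaka, Seki and Watanabe on all indices with a single entry $1$. We also prove their conjecture $\LK^*=\Drop$ for the relations attached to these indices, to all indices of depth at most four, and to the duals of both. We do not solve either problem for arbitrary indices.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to derive duality relations of unbounded height from the extended double shuffle relations, by comparing both with relations among finite sums. An index $\bk=(k_1,\ldots,k_r)$ of positive integers is \emph{admissible} if it is empty or $k_r\geq2$. Its multiple zeta value is
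\[
\zeta(\bk)=\sum_{0<n_1<\cdots<n_r}\frac1{n_1^{k_1}\cdots n_r^{k_r}}.
\]
The \emph{weight} of $\bk$ is $k_1+\cdots+k_r$, its \emph{depth} is $r$, and its \emph{height} is the number of entries greater than $1$. We encode $\bk$ by the word $z_{\bk}=z_{k_1}\cdots z_{k_r}$, where $z_k=yx^{k-1}$. Reversing this word and exchanging $x$ and $y$ gives the word of the \emph{dual index} $\bk^\dagger$. The duality relation is $\zeta(\bk)=\zeta(\bk^\dagger)$.

Ihara, Kaneko and Zagier \cite{IKZ} conjectured that the extended double shuffle relations generate all relations among multiple zeta values. It is not known whether they imply duality. Kajikawa \cite{Kaj} deduced duality for the sum over all indices of fixed weight, depth and height. Kawasaki and Tanaka \cite{KT} treated double zeta values and further sums by means of the derivation relations, and Li \cite{Li} extended the results on sums. Kawamura and Maesaka \cite{KM} showed that duality would follow if the harmonic antipode relation were a consequence of their weak double shuffle relations.

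Maesaka, Seki and Watanabe \cite{MSW} found a discrete version of the iterated integral expression for multiple zeta values. With it, Hirose, Maesaka, Seki and Watanabe \cite{HMSW} constructed the \emph{Drop~1 operator} $\cD$. It is defined by a recurrence, and rewrites any multiple zeta value as an integer combination of values whose indices have no entry $1$. Closed formulas of this kind are known in height one by Kaneko and Sakata \cite{KS}, and for certain sums by Murahara and Sakata \cite{MS}. \'Ecalle \cite[11.6]{Ec} gives a different algorithm, with rational coefficients, in terms of moulds.

Our first main result evaluates $\cD$ on indices of any height with a single entry $1$. Let $*$ be the harmonic product. Let $\partial_1$ be the derivation with $\partial_1x=yx$ and $\partial_1y=-yx$, so that $\zeta(\partial_1z_{\bk})=0$ is Hoffman's relation \cite{Ho92}. Write $z^\star_{\bk}$ for the sum of the words $z_{\bl}$, where $\bl$ runs over the indices obtained from $\bk$ by changing any set of commas into plus signs. For the empty index, $z_{\bk}=z^\star_{\bk}=1$.

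\begin{thmA}\label{A}
Let $\bp$ and $\bq=(q_1,\ldots,q_s)$ be indices with all entries at least $2$, where $s\geq1$ and $\bp$ may be empty. Then
\[
\cD(z_{\bp}z_1z_{\bq})=z_{\bp}z_1z_{\bq}
+\sum_{i=0}^s(-1)^i\,(z_{q_{i+1}}\cdots z_{q_s})*
\partial_1\bigl(z_{\bp}*z^\star_{(q_i,\ldots,q_1)}\bigr).
\]
In particular, all words containing $z_1$ cancel on the right side.
\end{thmA}

The relations $w-\cD(w)$ span a space $\Drop$. It contains the space $\LK^*$ spanned by the harmonic products of Kawashima's linear relations \cite{Kaw} with words free of $z_1$. Hirose, Maesaka, Seki and Watanabe conjectured that $\LK^*=\Drop$, on the basis of computations up to weight $17$ \cite[Section~1.3]{HMSW}. Our second main result proves the missing inclusion for the following generators of $\Drop$, in every weight.

\begin{thmA}\label{B}
Let $\bk$ be admissible. Suppose that $\bk$ or $\bk^\dagger$ has at most one entry $1$, or that one of them has depth at most $4$. Then $z_{\bk}-\cD(z_{\bk})\in\LK^*$.
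\end{thmA}

The third main result concerns duality. For $m\geq0$ put
\[
O_m(\bk)=\sum_{\substack{e_1+\cdots+e_r=m\\ e_1,\ldots,e_r\geq0}}z_{k_1+e_1}\cdots z_{k_r+e_r}.
\]
Ohno's relation \cite{Oh} states that $\zeta(O_m(\bk))=\zeta(O_m(\bk^\dagger))$. The case $m=0$ is duality.

\begin{thmA}\label{C}
Let $Z$ be a map from admissible indices to a commutative $\Q$-algebra, extended linearly to words. Suppose that $Z$ satisfies the harmonic product formula and Hoffman's relation. If $\bk$ and $\bk^\dagger$ each have at most one entry $1$, then
\[
Z(O_m(\bk))=Z(O_m(\bk^\dagger))\qquad(m\geq0).
\]
In particular, for all $a,b,c\geq0$,
\begin{align*}
Z(\{2\}^a,3,\{2\}^b)&=Z(\{2\}^b,1,\{2\}^{a+1}),\\
Z(\{2\}^a,1,\{2\}^b,3,\{2\}^c)&=Z(\{2\}^c,1,\{2\}^b,3,\{2\}^a),\\
Z(\{2\}^a,3,\{2\}^b,1,\{2\}^{c+1})&=Z(\{2\}^c,3,\{2\}^b,1,\{2\}^{a+1}).
\end{align*}
\end{thmA}

Here $\{2\}^a$ stands for $a$ copies of $2$. Both hypotheses on $Z$ are among the extended double shuffle relations, so the theorem applies to every solution of these relations.

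Section~\ref{sec:background} recalls the harmonic Hopf algebra and the properties of $\cD$ that we use. Main Theorem~\ref{A} is proved in Section~\ref{sec:formula}, and Main Theorems~\ref{B} and~\ref{C} in Section~\ref{sec:applications}. Section~\ref{sec:two} shows that a formula of the type in Main Theorem~\ref{A} cannot hold for all indices with two entries $1$.

\section{The harmonic algebra and the Drop 1 operator}\label{sec:background}

In this section we fix notation and state the known results that we need.

Let $\cH=\Q\langle x,y\rangle$, $\cH^1=\Q+y\cH$ and $\cH^0=\Q+y\cH x$. The algebra $\cH^1$ is free on $z_1,z_2,\ldots$, and the words of admissible indices form a basis of $\cH^0$. The harmonic product on $\cH^1$ has unit $1$ and satisfies
\[
uz_k*vz_l=(u*vz_l)z_k+(uz_k*v)z_l+(u*v)z_{k+l}.
\]

Let $F_r\subset\cH^0$ be the span of the words of admissible indices with at most $r$ entries $1$. For an admissible index, the number of entries $1$ is the number of occurrences of $yy$ in its word. Put
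\[
R=F_0=\Q\langle z_2,z_3,\ldots\rangle.
\]
By \cite{Ho00}, $(R,*)$ is a commutative Hopf algebra with coproduct and antipode
\[
\Delta(w)=\sum_{w=w'w''}w'\otimes w'',\qquad
S(z_{k_1}\cdots z_{k_i})=(-1)^iz^\star_{(k_i,\ldots,k_1)}.
\]
In such sums, words are always cut between letters $z_k$. For a word $w\in R$, the antipode identity reads
\begin{equation}\label{eq:antipode}
\sum_{w=w'w''}S(w')*w''=
\begin{cases}1,&w=1,\\0,&w\neq1.\end{cases}
\end{equation}

For $n\geq1$, let $\partial_n$ be the derivation of $\cH$ with
\[
\partial_nx=-\partial_ny=y(x+y)^{n-1}x.
\]
It preserves $\cH^0$. Let $\phi$ be the automorphism of $\cH$ with $\phi(x)=x+y$ and $\phi(y)=-y$. Define
\begin{align*}
\LK&=\operatorname{span}_{\Q}\{\phi(u*v)x\mid u,v\in y\cH\},\\
\LK^*&=\operatorname{span}_{\Q}\{u*\lambda\mid u\in R,\ \lambda\in\LK\}.
\end{align*}

\begin{theorem}[{\cite{Kaw,Ta}; see also \cite[Section~1.3]{HMSW}}]\label{thm:kaw}
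The space $\LK$ contains $O_m(\bk)-O_m(\bk^\dagger)$ for every admissible $\bk$ and $m\geq0$. It also contains $\partial_nw$ for every $w\in\cH^0$ and $n\geq1$.
\end{theorem}

\begin{theorem}[{\cite[Sections~1.2 and~1.3]{HMSW}}]\label{thm:hmsw}
The Drop~1 operator is a linear map $\cD\colon\cH^0\to R$ which is the identity on $R$ and satisfies $\zeta\circ\cD=\zeta$. Its kernel $\Drop$ contains $\LK^*$.
\end{theorem}

We use only these properties of $\cD$, and not its defining recurrence. They have the following consequence:
\begin{equation}\label{eq:unique}
w\in\cH^0,\quad v\in R,\quad w-v\in\LK^*
\qquad\Longrightarrow\qquad \cD(w)=v.
\end{equation}

\section{A closed formula for the Drop 1 operator}\label{sec:formula}

In this section we describe the harmonic product and $\partial_1$ modulo $R$ in terms of $\Delta$, and then prove Main Theorem~\ref{A}.

Define a linear map $\iota\colon R\otimes R\to\cH^1$ by $\iota(p\otimes q)=pz_1q$. We give $R\otimes R$ the componentwise harmonic product.

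\begin{lemma}\label{lem:mod}
For $u,w\in R$ and $\xi\in R\otimes R$, we have
\begin{align}
u*\iota(\xi)&\equiv\iota\bigl(\Delta(u)*\xi\bigr)\pmod R,\label{eq:product}\\
\partial_1w&\equiv\iota\bigl(\Delta(w)-w\otimes1\bigr)\pmod R.\label{eq:hoffman}
\end{align}
\end{lemma}

\begin{proof}
We may assume that $u$ and $w$ are words and that $\xi=p\otimes q$ for words $p,q$.

The product $u*(pz_1q)$ is a sum over the interleavings of the two words, in which a letter of one word may be merged with a letter of the other. A term in which $z_1$ is merged with a letter of $u$ lies in $R$. In every other term, the position of $z_1$ determines a factorization $u=u'u''$. The terms belonging to this factorization add up to $(u'*p)z_1(u''*q)$. This proves \eqref{eq:product}.

For $k\geq2$, the definition of $\partial_1$ gives
\begin{equation}\label{eq:letter}
\partial_1z_k=z_1z_k+\sum_{i=2}^{k-1}z_iz_{k+1-i}-z_{k+1}.
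\end{equation}
All terms except the first lie in $R$. By the Leibniz rule, $\partial_1w$ is congruent modulo $R$ to the sum of $w'z_1w''$ over all factorizations $w=w'w''$ with $w''\neq1$. This is \eqref{eq:hoffman}.
\end{proof}

The next identity is a form of the standard inversion of the map $u\otimes w\mapsto\Delta(u)*(w\otimes1)$ in a Hopf algebra.

\begin{lemma}\label{lem:inverse}
For $p\in R$ and a nonempty word $q\in R$,
\[
\sum_{q=q'q''}\Delta(q'')*\Bigl(\Delta\bigl(p*S(q')\bigr)-\bigl(p*S(q')\bigr)\otimes1\Bigr)=-\,p\otimes q.
\]
\end{lemma}

\begin{proof}
Since $\Delta$ is multiplicative and $q\neq1$, \eqref{eq:antipode} gives
\[
\sum_{q=q'q''}\Delta(q'')*\Delta\bigl(p*S(q')\bigr)
=\Delta\Bigl(p*\sum_{q=q'q''}S(q')*q''\Bigr)=0.
\]
In the remaining terms we expand $\Delta(q'')$ and obtain
\[
\sum_{q=q'q''}\Delta(q'')*\Bigl(\bigl(p*S(q')\bigr)\otimes1\Bigr)
=\sum_{q=q'vv'}\bigl(p*S(q')*v\bigr)\otimes v'.
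\]
For fixed $v'$, apply \eqref{eq:antipode} to the prefix $q'v$. Only the term with $v'=q$ survives, and it equals $p\otimes q$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{A}]
As $R*R\subset R$, Lemma~\ref{lem:mod} gives
\[
u*\partial_1w\equiv\iota\bigl(\Delta(u)*(\Delta(w)-w\otimes1)\bigr)\pmod R
\qquad(u,w\in R).
\]
Put $p=z_{\bp}$, $q=z_{\bq}$ and
\[
\lambda=\sum_{q=q'q''}q''*\partial_1\bigl(p*S(q')\bigr).
\]
This is the sum in the statement. Lemma~\ref{lem:inverse} shows that $\lambda\equiv-pz_1q\pmod R$. Hence $pz_1q+\lambda\in R$. By Theorem~\ref{thm:kaw}, $\lambda\in\LK^*$. Now \eqref{eq:unique} yields $\cD(pz_1q)=pz_1q+\lambda$.
\end{proof}

\begin{example}
For $\bp=(3)$ and $\bq=(4)$ the formula is
\[
\cD(z_3z_1z_4)=z_3z_1z_4+z_4*\partial_1z_3-\partial_1(z_3*z_4).
\]
Expanding it with \eqref{eq:letter} gives
\[
\zeta(3,1,4)=\zeta(5,3)-\zeta(4,4)+\zeta(2,4,2)-\zeta(3,3,2)-2\zeta(3,2,3)-\zeta(2,3,3).
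\]
This agrees with the value computed from the recurrence in \cite[Section~1.2]{HMSW}.
\end{example}

\begin{corollary}\label{cor:kernel}
We have $\Drop\cap F_1=\operatorname{span}_{\Q}\{u*\partial_1w\mid u,w\in R\}$.
\end{corollary}

\begin{proof}
The right side lies in $\Drop$ by Theorems~\ref{thm:kaw} and~\ref{thm:hmsw}, and in $F_1$ by Lemma~\ref{lem:mod}. By Main Theorem~\ref{A}, it contains $v-\cD(v)$ for every $v\in F_1$. For $v\in\Drop\cap F_1$, this difference is $v$.
\end{proof}

\section{Applications}\label{sec:applications}

In this section we apply the closed formula to the conjecture $\LK^*=\Drop$ and to duality.

\subsection{Kawashima's linear relations}

Fix $b_1,\ldots,b_h\geq2$. Define a linear map $f\mapsto[f]$ from $\Q[s_1,\ldots,s_h]$ to $\cH^0$ by
\[
[s_1^{a_1}\cdots s_h^{a_h}]=z_1^{a_1}z_{b_1}\cdots z_1^{a_h}z_{b_h}.
\]

\begin{lemma}\label{lem:leading}
Let $f$ be homogeneous of degree $r$, and let $n\in\{1,2\}$. Then
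\[
\partial_n[f]\equiv[(s_1^n+\cdots+s_h^n)f]\pmod{F_{r+n-1}},
\]
and every word of $\partial_n[f]$ has depth at most $h+r+n$.
\end{lemma}

\begin{proof}
Up to sign, $\partial_1$ replaces one letter by $yx$, and $\partial_2$ replaces one letter by $yyx$ or $yxx$. Each such replacement adds at most $n$ letters $y$ and at most $n$ occurrences of $yy$. It adds exactly $n$ occurrences of $yy$ if and only if a letter $x$ which follows a letter $y$ is replaced by $y^nx$. There is one such $x$ in each $z_{b_i}$. Replacing it raises $a_i$ by $n$, with coefficient $+1$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{B}]
By \eqref{eq:unique}, it is enough to show that $z_{\bk}\in R+\LK^*$. Since $z_{\bk}-z_{\bk^\dagger}\in\LK$, we may assume that $\bk$ itself has at most one entry $1$ or has depth at most $4$. The first case follows from Main Theorem~\ref{A}.

Let $\dep(\bk)\leq4$. We use induction on the number $r$ of entries $1$, and may assume $r\geq2$. Then $\bk$ has height $h\leq2$, and $z_{\bk}=[f]$ for a monomial $f$ of degree $r$. The ideal $(s_1+s_2,s_1^2+s_2^2)$ of $\Q[s_1,s_2]$ contains all monomials of degree at least $2$, and the case $h=1$ is immediate. Hence
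\[
f=(s_1+\cdots+s_h)f_1+(s_1^2+\cdots+s_h^2)f_2
\]
with $f_n$ homogeneous of degree $r-n$. By Lemma~\ref{lem:leading},
\[
z_{\bk}-\partial_1[f_1]-\partial_2[f_2]
\]
lies in $F_{r-1}$ and involves only words of depth at most $4$. It therefore belongs to $R+\LK^*$ by induction. The two subtracted terms belong to $\LK$ by Theorem~\ref{thm:kaw}.
\end{proof}

\begin{remark}
The extended double shuffle relations imply the derivation relations $Z(\partial_nw)=0$ \cite[Theorem~3]{IKZ}. So the proof also shows that they imply $Z(z_{\bk})=Z(\cD(z_{\bk}))$ whenever $\bk$ itself has at most one entry $1$ or has depth at most $4$.
\end{remark}

\subsection{Duality and Ohno's relation}

\begin{proof}[Proof of Main Theorem~\ref{C}]
The hypotheses give $Z(u*\partial_1w)=Z(u)Z(\partial_1w)=0$ for $u,w\in R$. By Corollary~\ref{cor:kernel}, $Z$ vanishes on $\Drop\cap F_1$.

Increasing the entries of an index creates no new entry $1$. Hence $O_m(\bk)$ and $O_m(\bk^\dagger)$ lie in $F_1$. Their difference lies in $\Drop$ by Theorems~\ref{thm:kaw} and~\ref{thm:hmsw}, so $Z$ vanishes on it.

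For the three identities, take $m=0$. Passing to the dual word reverses products, fixes $z_2=yx$, and exchanges $z_3=yxx$ with $z_1z_2=yyx$. This gives the first and third identities. It also fixes $z_1z_2^bz_3=y(yx)^{b+1}x$, which gives the second.
\end{proof}

\section{Indices with two entries 1}\label{sec:two}

In this section we show that Corollary~\ref{cor:kernel} has no direct extension to $F_2$, even if Hoffman's relation is allowed for all admissible words.

\begin{proposition}
The element $z_1z_1z_2z_3-\cD(z_1z_1z_2z_3)$ does not lie in the span of the elements $u*\partial_1w$ with $u\in R$ and $w\in\cH^0$.
\end{proposition}

\begin{proof}
We work in weight $7$. Define a linear form $\ell$ on $F_2$ by
\[
\ell(z_1^iz_2z_1^{2-i}z_3)=(-1)^i,\qquad
\ell(z_1^iz_3z_1^{2-i}z_2)=-(-1)^i\qquad(0\leq i\leq2),
\]
and by $\ell=0$ on all other words. It vanishes on $F_1$ and takes the value $1$ on the element in the statement. We extend it so that it vanishes on $u*\partial_1w$ for all words $u\in R$ and $w\in\cH^0$.

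If $w\in R$, then $u*\partial_1w\in F_1$. Suppose that $w$ contains $z_1$ exactly once. If $u=1$, then Lemma~\ref{lem:leading} and the alternating signs give $\ell(\partial_1w)=0$. Otherwise $(u,w)$ is $(z_2,z_1z_3)$ or $(z_3,z_1z_2)$. In the first case,
\[
u*\partial_1w\equiv z_2z_1^2z_3+z_1z_2z_1z_3+z_1^2z_2z_3+z_1^2z_3z_2+z_1^2z_5\pmod{F_1},
\]
and $\ell$ takes the value $1-1+1-1+0=0$. The second case follows by exchanging $z_2$ and $z_3$.

There remain seven pairs $(u,w)$, in which $w$ contains $z_1$ at least twice. Put $v_i=z_1^iz_2z_1^{3-i}z_2$. By Lemma~\ref{lem:leading}, the terms of $u*\partial_1w$ with the most entries $1$ are as follows:
\[
\begin{array}{c|c|c}
u&w&\text{leading terms}\\\hline
1&z_1^4z_2&z_1^5z_2\\
1&z_1^3z_3&z_1^4z_3\\
1&z_1^2z_4&z_1^3z_4\\
1&z_1^iz_2z_1^{2-i}z_2\quad(i=0,1,2)&v_i+v_{i+1}\\
z_2&z_1^2z_2&v_0+v_1+v_2+2v_3+z_1^3z_4
\end{array}
\]
These leading terms are linearly independent. Hence the seven elements $u*\partial_1w$ are linearly independent modulo $F_2$, and $\ell$ extends to a linear form which vanishes on all of them.
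\end{proof}

The index $(1,1,2,3)$ is nevertheless covered by Main Theorem~\ref{B}, whose proof also uses $\partial_2$. For general indices with two or more entries $1$, both the conjecture $\LK^*=\Drop$ and the deduction of duality from the extended double shuffle relations remain open.

\begin{thebibliography}{HMSW}

\bibitem[Ec]{Ec} J.~\'Ecalle, \emph{The flexion structure and dimorphy: flexion units, singulators, generators, and the enumeration of multizeta irreducibles}, in: Asymptotics in Dynamics, Geometry and PDEs; Generalized Borel Summation, Vol.~II, Edizioni della Normale, Pisa, 2011, 27--211.

\bibitem[HMSW]{HMSW} M.~Hirose, T.~Maesaka, S.~Seki and T.~Watanabe, \emph{The $\mathbb Z$-module of multiple zeta values is generated by ones for indices without ones}, arXiv:2505.07221.

\bibitem[Ho92]{Ho92} M.~E.~Hoffman, \emph{Multiple harmonic series}, Pacific J. Math. \textbf{152} (1992), 275--290.

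\bibitem[Ho00]{Ho00} M.~E.~Hoffman, \emph{Quasi-shuffle products}, J. Algebraic Combin. \textbf{11} (2000), 49--68.

\bibitem[IKZ]{IKZ} K.~Ihara, M.~Kaneko and D.~Zagier, \emph{Derivation and double shuffle relations for multiple zeta values}, Compos. Math. \textbf{142} (2006), 307--338.

\bibitem[Kaj]{Kaj} J.~Kajikawa, \emph{Duality and double shuffle relations of multiple zeta values}, J. Number Theory \textbf{121} (2006), 1--6.

\bibitem[KS]{KS} M.~Kaneko and M.~Sakata, \emph{On multiple zeta values of extremal height}, Bull. Aust. Math. Soc. \textbf{93} (2016), 186--193.

\bibitem[KM]{KM} H.~Kawamura and T.~Maesaka, \emph{Kashiwara--Vergne relation for multiple zeta values}, arXiv:2611.37319.

\bibitem[KT]{KT} N.~Kawasaki and T.~Tanaka, \emph{On the duality and the derivation relation for multiple zeta values}, Ramanujan J. \textbf{47} (2018).

\bibitem[Kaw]{Kaw} G.~Kawashima, \emph{A class of relations among multiple zeta values}, J. Number Theory \textbf{129} (2009), 755--788.

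\bibitem[Li]{Li} Z.~Li, \emph{Derivation relations and duality for the sum of multiple zeta values}, Funct. Approx. Comment. Math. \textbf{58} (2018).

\bibitem[MSW]{MSW} T.~Maesaka, S.~Seki and T.~Watanabe, \emph{Deriving two dualities simultaneously from a family of identities for multiple harmonic sums}, arXiv:2402.05730.

\bibitem[MS]{MS} H.~Murahara and M.~Sakata, \emph{On multiple zeta values and finite multiple zeta values of maximal height}, Int. J. Number Theory \textbf{14} (2018), 975--987.

\bibitem[Oh]{Oh} Y.~Ohno, \emph{A generalization of the duality and sum formulas on the multiple zeta values}, J. Number Theory \textbf{74} (1999), 39--43.

\bibitem[Ta]{Ta} T.~Tanaka, \emph{On the quasi-derivation relation for multiple zeta values}, J. Number Theory \textbf{129} (2009), 2021--2034.

\end{thebibliography}
\end{document}
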